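\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tr}{\widetilde{\mathfrak{r}}}
\newcommand{\tF}{\widetilde{\mathfrak{F}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Algebras generated by real positive elements]{$L^p$ operator algebras generated by real positive elements}
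\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47L10, 46H10 (primary), 46E30, 47A12, 47B44 (secondary)}
\keywords{$L^p$ operator algebra, real positive, scaled, $M$-ideal, Kaplansky density}

\begin{abstract}
Blecher and Phillips proved that a scaled approximately unital $L^p$-operator algebra is an $M$-ideal in its multiplier unitization and satisfies a Kaplansky density theorem. We weaken the hypothesis in both results. Kaplansky density holds whenever the real positive elements generate the algebra, and the algebra is then an $M$-ideal unless it has a character of one specific kind. The constant measuring the failure to be scaled takes exactly three values: $1$, $p/(2\sqrt{p-1})$, and $\infty$. We also settle the four closing questions of Blecher and Phillips, and disprove their conjecture on bi-approximately unital algebras.
\end{abstract}

\maketitle
\tableofcontents

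\section{Introduction}

Real positivity was developed by Blecher and Read as a substitute for the positive cone of a $C^*$-algebra (see e.g.\ \cite{BRII, BRord}). Blecher and Ozawa carried it over to Banach algebras \cite{BOZ}, and Blecher and Phillips \cite{BP} examined it for algebras of operators on $L^p$ spaces. The main result of \cite{BP} (Corollary 6.3 and Proposition 7.1 there) says that three properties of an approximately unital $L^p$-operator algebra $A$ are equivalent. The first is that $A$ is \emph{scaled}: each state of the multiplier unitization $A^1$ restricts to a nonnegative multiple of a state of $A$. The second is that $A$ is \emph{$M$-approximately unital}, that is, an $M$-ideal in $A^1$. The third is that the cone $\fr_A$ of real positive elements is weak* dense in the accretive cone of the unital algebra $A^{**}$.

That theorem leaves the non-scaled algebras unexplained, and \cite{BP} closes with four questions about them.
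\begin{enumerate}
\item Do non-scaled algebras satisfy some Kaplansky density theorem? In particular, must $\fr_A$ be weak* dense in $\fr_{(A^1)^{**}} \cap A^{**}$?
\item Must an approximately unital subalgebra of $B(l^p)$ be scaled?
\item Must $\fr_A - \fr_A$ be a subalgebra?
\item Must a bi-approximately unital algebra be scaled, or have a real positive contractive approximate identity (cai)? Does a real positive cai force $A$ to be scaled?
\end{enumerate}
The existence of the real positive cai in (4) is conjectured after \cite[Lemma 4.4]{BP}. We know of no earlier answer to these questions.

We sharpen the main result of \cite{BP} by measuring the failure of $A$ to be scaled. The measure is a constant $\kappa(A) \in [1, \infty]$, which is $1$ exactly for scaled algebras (Definition \ref{D_kappa}). Our main result (Theorems \ref{T_tri} and \ref{T_Kap}) is that for $p \neq 2$,
\[
\kappa(A) \in \Big\{ 1, \ \frac{p}{2\sqrt{p-1}}, \ \infty \Big\},
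\]
that $\kappa(A)$ is finite exactly when $\fr_A$ generates $A$ as a Banach algebra, and that the density asked for in (1) holds whenever $\kappa(A)$ is finite. All three values occur. The middle one requires a character of a specific kind. So an algebra without characters is $M$-approximately unital as soon as its real positive elements generate it, and an arbitrary $A$ is $M$-approximately unital if and only if $M_2(A)$ is generated by its real positive elements (Corollary \ref{C_nochar}).

In a second direction we dispense with the approximate identity. A closed subalgebra $A$ of $B(L^p)$ is an $M$-ideal in $A + \C 1$ if and only if it is generated by elements whose numerical ranges lie in sectors of half-angle less than $\arcsin|1 - 2/p|$ (Theorem \ref{T_M}). This angle is optimal.

For general $A$, the density proposed in question (1) fails, and all parts of (2)--(4) have negative answers, for every $p \neq 2$. Example \ref{E_basic} is a non-scaled subalgebra of $B(l^p)$ with a real positive cai. Example \ref{E_disk} gives a bi-approximately unital algebra with $\fr_A = \{0\}$, and also shows that a real positive cai is not enough for density. Example \ref{E_Hardy} answers (3). On the positive side, the closure of $\fr_A - \fr_A$ is always a subalgebra (Proposition \ref{P_closure}). If $A$ has a real positive cai then $\fr_A - \fr_A$ is itself a closed subalgebra, and we can identify the weak* closure of $\fr_A$ (Corollary \ref{C_rpcai}).

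The paper is arranged as follows. Section \ref{S_back} contains background and our main tool, Lemma \ref{L_local}: an accretive operator supported by a bicontractive idempotent is triangular, with a multiplication operator in one corner. The examples are in Section \ref{S_ex}, and Section \ref{S_misc} has two results on single accretive operators. The last three mathematical sections treat $M$-ideals, the constant $\kappa(A)$, and Kaplansky density.

Throughout, $p \in (1, \infty) \setminus \{2\}$ and $q$ is the conjugate exponent. Scalars are complex. Undefined terms are as in \cite{BP}, which we cite by the numbering of its arXiv version.

\begin{notation}\label{N_const}
We set
\[
\lambda = 1 - \frac{2}{p}, \qquad \theta_p = \arcsin|\lambda|, \qquad \kappa_p = \frac{1}{\cos\theta_p} = \frac{p}{2\sqrt{p-1}}.
\]
Thus $\theta_q = \theta_p$. For $\theta \in [0, \pi/2]$ let $\Sigma(\theta) = \{ re^{it} \colon r \geq 0, \ |t| \leq \theta \}$. The numerical range of an element $x$ of a unital Banach algebra is written $W(x)$. So $x$ is \emph{accretive}, or \emph{real positive}, if $W(x) \subseteq \Sigma(\pi/2)$. We call $x$ \emph{thin} if $W(x) \subseteq \Sigma(\theta)$ for some $\theta < \theta_p$.
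\end{notation}

\begin{definition}\label{D_sets}
Let $A$ be an approximately unital $L^p$-operator algebra. Numerical ranges of elements of $A$ and of $A^{**}$ are taken in $(A^1)^{**}$. Put
\[
\tr_A = \{ x \in A^{**} \colon x \text{ is accretive} \}, \qquad \tF_A = \{ x \in A^{**} \colon \|1 - x\| \leq 1 \},
\]
where $1$ is the identity of $A^1$. Then $\fr_A = \tr_A \cap A$ and $\fF_A = \tF_A \cap A$. The \emph{support idempotent} of $A$ is the identity $e$ of $A^{**}$, regarded as an element of $(A^1)^{**}$. If $e$ is bicontractive, that is, $\|e\| \leq 1$ and $\|1 - e\| \leq 1$, then $A$ is \emph{bi-approximately unital}.
\end{definition}

For scaled $A$, the cone $\tr_A$ is the accretive cone of $A^{**}$ itself \cite[Propositions 4.24 and 4.26]{BP}. So density in $\tr_A$ does extend the density theorem of \cite{BP}.

\begin{definition}\label{D_kappa}
The \emph{scaling constant} $\kappa(A)$ is the least $K \geq 1$ such that
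\[
\| \varphi|_A \| \leq K \Re \varphi(e) \qquad \text{for all states $\varphi$ of $A^1$.}
\]
If there is no such $K$ then $\kappa(A) = \infty$.
\end{definition}

\begin{lemma}\label{L_sep}
Let $C$ be a convex subset of a Banach space $E$, and let $y \in E^{**}$ be in the weak* closure of $C$. Then $\inf \{ \|a\| \colon a \in C \} \leq \|y\|$.
\end{lemma}

\begin{proof}
If the infimum $r$ is positive, there is $\varphi \in E^*$ of norm one with $\Re \varphi \geq r$ on $C$. Then $\Re \varphi(y) \geq r$.
\end{proof}

\section{Notation and background}\label{S_back}

\subsection{Biduals and unitizations}\label{SS_facts}
Measure spaces are taken to be decomposable, and ``a.e.'' means locally a.e. A \emph{band projection} on $L^p(X)$ is multiplication by a characteristic function $1_S$. We use the following known results, in which $A$ is an approximately unital $L^p$-operator algebra with support idempotent $e$.
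\begin{enumerate}
\item[(F1)] $A$ is Arens regular, each cai converges weak* to $e$, and $A^1$ is an $L^p$-operator algebra. The bidual of a unital $L^p$-operator algebra may be identified, isometrically and weak* homeomorphically, with a weak* closed unital subalgebra of some $B(L^p(X))$. See \cite[1.14, 2.1, 2.27, 2.36]{BP}.
\item[(F2)] If $A$ is nonunital and acts nondegenerately on $L^p(X)$, then $A^1 = A + \C 1$ isometrically \cite[Lemma 2.24]{BP}.
\item[(F3)] The hermitian idempotents on $L^p(X)$ are the band projections \cite[Proposition 2.12]{BP}. An idempotent $f$ on $L^p(X)$ is bicontractive if and only if $2f - 1$ is an isometry (\cite{BLac}, \cite[Lemma 2.29]{BP}).
\item[(F4)] In a unital $L^p$-operator algebra, every $M$-ideal has a cai, and multiplication by a central hermitian idempotent is an $M$-projection \cite[Theorem 5.4]{BP}.
\item[(F5)] $A$ is scaled if and only if it is $M$-approximately unital, and if and only if $e$ is hermitian \cite[Corollaries 6.3 and 6.4]{BP}.
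\item[(F6)] The states of $A^1$ are weak* dense in those of $(A^1)^{**}$ \cite[Theorem 2.2]{Mag}. In particular $\tr_A$ is weak* closed.
\end{enumerate}
If $x$ is accretive and $t > 0$ then $\|(1 + tx)^{-1}\| \leq 1$, and $t^{-1}(1 - (1 + tx)^{-1}) \to x$ as $t \to 0$. Hence, as in \cite[Proposition 3.5]{BOZ}, we have the norm closures
\begin{equation}\label{Eq_rF}
\fr_A = \overline{\R_+ \fF_A}, \qquad \tr_A = \overline{\R_+ \tF_A}.
\end{equation}

The transpose $x \mapsto x^*$ is an isometric anti-isomorphism of $B(L^p(X))$ onto $B(L^q(X))$. All the properties of algebras that we consider are unchanged on passing to the opposite algebra. So in proving statements about algebras we may assume that $p > 2$.

\subsection{Numerical ranges}
We write $\ip{\xi}{\eta} = \int \xi\eta$, and $j(z) = |z|^{p-2}\bar{z}$ with $j(0) = 0$. By \cite[Theorem 14]{Lum}, an operator $x$ on $L^p(X)$ has $W(x) \subseteq \Sigma(\theta)$ if and only if $\ip{x\xi}{j(\xi)} \in \Sigma(\theta)$ for all $\xi$. The derivative of $j$ at $z \neq 0$ in the direction $v$ is
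\begin{equation}\label{Eq_dj}
j'(z)[v] = \tfrac{p}{2} |z|^{p-2} \big( \bar{v} + \lambda (\bar{z}/z) v \big).
\end{equation}
The circle $\Gamma = \{ 1 + \lambda\zeta \colon |\zeta| = 1 \}$ lies in $\Sigma(\theta_p)$ and touches both of its boundary rays. This is the source of the angle $\theta_p$, which is familiar from the theory of symmetric Markov semigroups \cite{Bak, LP, HKV}.

\begin{lemma}\label{L_second}
Let $x \in B(L^p(X))$ have $W(x) \subseteq \Sigma(\theta)$, where $\theta \leq \pi/2$, and let $x\xi = 0$. For $g, h \in L^\infty(X)$ set $\beta(h, g) = \ip{x(h\xi)}{g\, j(\xi)}$. Then
\[
\beta(h, \bar{h}) + \lambda \beta(h, h) \in \Sigma(\theta).
\]
If $g$ is real valued, then either $\beta(g, g) = 0$ or $|\arg \beta(g, g)| \leq \theta - \theta_p$.
\end{lemma}

\begin{proof}
The contraction $(1 + x)^{-1}$ fixes $\xi$. By smoothness its transpose fixes $j(\xi)$, so $x^* j(\xi) = 0$. Since $j$ is multiplicative, for $t > 0$ and $\eta = (1 + th)\xi$ we get
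\[
\ip{x\eta}{j(\eta)} = t \, \beta\big(h, \, j(1 + th) - 1\big).
\]
Divide by $t^2$, let $t \to 0$, and use (\ref{Eq_dj}) to get the first statement. Taking $h = \zeta g$ with $|\zeta| = 1$ gives $\beta(g, g)\Gamma \subseteq \Sigma(\theta)$, which yields the second.
\end{proof}

\subsection{Bicontractive idempotents}\label{SS_idem}
Let $M_2^p = B(l^p_2)$, and let $e_2 \in M_2^p$ be the matrix with all entries $\frac12$. By (F3), it is bicontractive but not hermitian. It sends $(v + c, v - c)$ to $(v, v)$. For $c, v \in \C$ put
\[
N(c, v) = \tfrac12 \big( |v + c|^p + |v - c|^p \big), \qquad \omega(c, v) = \tfrac12 \big( j(v + c) + j(v - c) \big).
\]
The following scalar facts are classical; for the sector in (2) see \cite{LP, HKV}.

\begin{lemma}\label{L_scalar}
Let $p > 2$.
\begin{enumerate}
\item $N(c, v) - |c|^p \geq \max ( |v|^p, \, |c|^{p-2}|v|^2 )$.
\item $v\omega(c, v) \in \Sigma(\theta_p)$, and $|\omega(c, v)| \leq (p - 1)(|c| + |v|)^{p-2}|v|$.
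\item $\Re ( v\omega(c, v) ) \geq |v|^p$. Equivalently, $\Re \big( (a - b)(j(a) - j(b)) \big) \geq 2^{2-p}|a - b|^p$ for all $a, b \in \C$.
\item For all $z$ in some neighborhood of $0$, we have $N(c, zv) \leq N(c, v)$ for all $c, v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $N(c, v) \geq (|c|^2 + |v|^2)^{p/2}$. Part (2) follows from (\ref{Eq_dj}) and $\omega(c, v) = \frac12 \int_{-1}^1 j'(c + sv)[v] \, ds$.

In the second form of (3), fix $|a|$ and $|b|$. The left side is then an affine function of $\Re(a\bar{b})$, and the right side is a convex one. So we may assume that $a$ and $b$, or equivalently $c$ and $v$, are real. Then $v\omega(c, v) = \frac{p-1}{2} v^2 \int_{-1}^1 |c + sv|^{p-2} \, ds$. This is smallest at $c = 0$, where it equals $|v|^p$.

For (4), Taylor's formula gives $N(c, v) - |c|^p \leq C(|c|^{p-2}|v|^2 + |v|^p)$ for some constant $C \geq 1$. By (1), it suffices that $2C|z|^2 \leq 1$.
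\end{proof}

Part (2) shows that $W(e_2) \subseteq \Sigma(\theta_p)$. By transposition this holds for $p < 2$ as well. The next lemma is a convenient form of the description of bicontractive idempotents in \cite{BLac}.

\begin{lemma}\label{L_form}
Let $e$ be a bicontractive idempotent on $L^p(X)$. Then $L^p(X)$ can be identified with the space of quadruples
\[
\xi = (w, u, v, c) \in L^p(X_0) \times L^p(X_1) \times L^p(Y) \times L^p(Y)
\]
in such a way that
\[
\|\xi\|^p = \|w\|^p + \|u\|^p + \int_Y N(c, v), \qquad e\xi = (0, u, v, 0).
\]
If $L^p(Y) = 0$ then $e$ is hermitian.
\end{lemma}

\begin{proof}
Let $U = 2e - 1$. By (F3), $\sigma(h) = UhU$ defines an automorphism of the complete Boolean algebra of band projections, with $\sigma^2 = \mathrm{id}$. Increasing nets of band projections converge strongly to their suprema. So Zorn's lemma gives a band projection $h = 1_Y$ which is maximal subject to $h\sigma(h) = 0$.

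Let $k = 1 - h - \sigma(h)$, and let $g \leq k$ be a band projection. Then $g' = g(1 - \sigma(g))$ satisfies $(h + g')\sigma(h + g') = 0$, so $g' = 0$. Thus $g \leq \sigma(g)$, and applying $\sigma$ gives $g = \sigma(g)$. So on the range of $k$ the idempotent $e$ commutes with all band projections. It is therefore a multiplication operator there, equal to $0$ on a set $X_0$ and to $1$ on the complementary set $X_1$.

Each vector in the range of $h + \sigma(h)$ is uniquely of the form $2^{-1/p}((v + c) + U(v - c))$ with $v, c \in L^p(Y)$. The two terms have disjoint supports, and $U$ changes the sign of $c$.
\end{proof}

In this setting, an operator $x$ with $x = exe$ has the form $x\xi = (0, x_1(u, v), x_2(u, v), 0)$. The norming functional of a vector is unique, so it can be computed in the coordinates $w, u, v + c, v - c$. This gives
\begin{equation}\label{Eq_pair}
\ip{x\xi}{j(\xi)} = \int_{X_1} x_1(u, v) \, j(u) + \int_Y x_2(u, v) \, \omega(c, v).
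\end{equation}

\begin{definition}\label{D_tri}
An operator $x = exe$ is \emph{triangular} if there is $m(x) \in L^\infty(Y)$ such that $x_2(u, v) = m(x) v$ for all $u, v$.
\end{definition}

The multiplication operators are weak* closed. So the triangular operators form a weak* closed algebra, on which $m$ is a contractive homomorphism with $m(e) = 1$. Testing on vectors $(0, 0, v, c)$, with $v$ and $c$ multiples of one characteristic function, shows that for each $\mu \in \C$,
\begin{equation}\label{Eq_fibre}
\| m(x)(y) \, e_2 + \mu 1 \| \leq \| x + \mu 1 \| \qquad \text{for a.e.\ } y \in Y.
\end{equation}

\begin{lemma}\label{L_local}
Let $p > 2$ and let $e$ be a bicontractive idempotent on $L^p(X)$. Then every accretive $x \in B(L^p(X))$ with $x = exe$ is triangular.
\end{lemma}

\begin{proof}
Fix $u, v$ and a set $S \subseteq Y$ of finite measure. In (\ref{Eq_pair}) take $c = t\zeta 1_S$, with $t \geq 1$ and $\zeta \in \{1, i\}$. By (\ref{Eq_dj}), as $t \to \infty$,
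\[
t^{2-p}\omega(t\zeta, v) = \tfrac{t}{2} \big( j(\zeta + v/t) - j(\zeta - v/t) \big) \longrightarrow \tfrac{p}{2} ( \bar{v} + \lambda\bar{\zeta}^2 v ).
\]
By Lemma \ref{L_scalar} (2), the left side is dominated by $(p - 1)(1 + |v|)^{p-1} \in L^q(S)$. The integrals over $X_1$ and $Y \setminus S$ in (\ref{Eq_pair}) do not depend on $t$. Multiplying (\ref{Eq_pair}) by $t^{2-p}$ and letting $t \to \infty$ therefore gives $\Re \int_S x_2(u, v)(\bar{v} \pm \lambda v) \geq 0$. Add these two inequalities. Since $S$ was arbitrary,
\begin{equation}\label{Eq_pointwise}
\Re \big( x_2(u, v) \, \bar{v} \big) \geq 0 \qquad \text{a.e.\ on } Y.
\end{equation}

Now fix $S$, and let $m$ be the restriction of $x_2(0, 1_S)$ to $S$. Apply (\ref{Eq_pointwise}) to $(u, v + s1_S)$ for $s$ in a countable dense subset of $\C$. By continuity, for a.e.\ $y \in S$,
\[
\Re \Big( \big( x_2(u, v)(y) + s\, m(y) \big) \overline{(v(y) + s)} \Big) \geq 0 \qquad \text{for all } s \in \C.
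\]
Put $s = -v(y) + z$ and let $z \to 0$ along each ray. This forces $x_2(u, v)(y) = m(y)v(y)$. It follows that $|m| \leq \|x\|$ a.e. Patching these functions over a decomposition of $Y$ into sets of finite measure gives $m(x)$.
\end{proof}

\section{Examples}\label{S_ex}

Each approximately unital algebra constructed here is nonunital and acts nondegenerately. By (F2), its real positive elements are those which are accretive as operators.

\begin{example}\label{E_basic}
There is a non-scaled subalgebra of $B(l^p)$ which is the closed span of a real positive cai.

Regard $l^p$ as the $l^p$ sum of copies of $l^p_2$, and let
\[
A_1 = \Big\{ \bigoplus_{l \geq 1} \big( \alpha e_2 + \beta_l (1 - e_2) \big) \colon \alpha \in \C, \ \beta \in c_0 \Big\}.
\]
This is a closed subalgebra, isomorphic to $\C \oplus c_0$. For $n \geq 0$, let $a_n \in A_1$ have its first $n$ blocks equal to $1$ and the others equal to $e_2$. These idempotents form a cai and span a dense subspace, and $W(a_n) \subseteq \Sigma(\theta_p)$.

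Taking the limit of the blocks defines a unital contractive homomorphism $A_1^1 \to M_2^p$ which sends each $a_n$ to $e_2$. Its weak* continuous extension sends the support idempotent $e$ to $e_2$. So $e$ is not hermitian, and $A_1$ is not scaled by (F5).
\end{example}

\begin{example}\label{E_disk}
There are commutative closed subalgebras $A_2 \subseteq A_3$ of $B(l^p)$ such that:
\begin{enumerate}
\item $A_2$ is bi-approximately unital and $\fr_{A_2} = \{0\}$.
\item $A_3$ has a real positive cai, but $\fr_{A_3}$ is not weak* dense in $\tr_{A_3}$.
\end{enumerate}

Let $(z_k)_{k \geq 1}$ be dense in the unit disk, and put $w_k = 1/(k + 1)$. For $f$ in the disk algebra and $\beta \in c_0$, define
\[
\rho_k(f) = \begin{bmatrix} f(w_k) & f'(w_k) \\ 0 & f(w_k) \end{bmatrix} \in M_2^p
\]
and
\[
\pi(f, \beta) = \bigoplus_k f(z_k) \ \oplus \ \bigoplus_{k, l} \big( \rho_k(f) \otimes e_2 + \beta_l \, 1 \otimes (1 - e_2) \big).
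\]
The blocks act on $\C$ and on $l^p_2 \otimes l^p_2 = l^p_4$. The map $\pi$ is a homomorphism. By the Cauchy estimates, $\|\pi(f, \beta)\|$ is equivalent to $\max(\|f\|_\infty, \|\beta\|_\infty)$. Let $A_3$ be the range of $\pi$. The bicontractive idempotents $\pi(1, 1_{[1, n]})$ form a real positive cai for $A_3$.

We claim that if $\pi(f, \beta)$ is accretive then $f$ is constant. Letting $l \to \infty$ shows that $\rho_k(f) \otimes e_2$ is accretive. Apply Lemma \ref{L_local} to the idempotent $1 \otimes e_2$, after transposing if $p < 2$. Here $X_0 = X_1 = \varnothing$ and $Y$ has two points, so the lemma says that $\rho_k(f)$ is diagonal. Thus $f'(w_k) = 0$ for all $k$, and the claim follows.

When $f(1) = 0$, write $\pi(f)$ for $\pi(f, \beta)$ with $\beta_l = f(1 - 1/l)$. These operators form a closed subalgebra $A_2$, and $\fr_{A_2} = \{0\}$ by the claim. Let $g_n(z) = ((1 - z)/2)^{1/n}$. Then $\|g_n\|_\infty = 1$, and $g_n \to 1$ uniformly on compact subsets of the closed disk not containing $1$. So $(\pi(g_n))$ is a bounded approximate identity for $A_2$ which converges strongly to $1$.

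The values of $g_n$ lie within $\pi/(2n)$ of $[0, 1]$, the numbers $g_n(1 - 1/l)$ lie in $[0, 1]$, and $\rho_k(g_n) \to 1$ uniformly in $k$. So up to an error which tends uniformly to $0$, each block of $\pi(g_n)$ is either a number in $[0, 1]$ or a convex combination of $1$ and $1 \otimes e_2$. Hence
\[
\limsup_n \|1 - 2\pi(g_n)\| \leq 1.
\]
In particular $\|\pi(g_n)\| \to 1$, so normalizing gives a cai. The support idempotent $e$ of $A_2$ is thus the weak* limit of $\pi(g_n)$, and $\|1 - 2e\| \leq 1$. This proves (1).

Since $A_2^1 \subseteq A_3^1$, we have $e \in \tr_{A_3}$. The bounded functional $\pi(f, \beta) \mapsto f(0) - f(1)$ vanishes on $\fr_{A_3}$ and takes the value $1$ at $e$. This proves (2).
\end{example}

\begin{example}\label{E_AJ}
Any closed subalgebra $J \subseteq B(L^p(\Omega))$ can be enlarged to an approximately unital algebra without creating new accretive operators on $L^p(\Omega)$. Let $P$ be the idempotent $f \mapsto (\int f) 1$ on $L^p([0, 1])$. Let $A(J)$ be the closed algebra of operators
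\[
[\alpha, z, \beta] = (\alpha 1 + z) \ \oplus \ \bigoplus_{l \geq 1} \big( \alpha P + \beta_l (1 - P) \big), \qquad \alpha \in \C, \ z \in J, \ \beta \in c_0.
\]
The elements $[1, 0, 1_{[1, n]}]$ form a cai. If $[\alpha, z, \beta]$ is accretive then so is $\alpha P$. There are no nonzero compact accretive operators on $L^p([0, 1])$ (\cite{BenL}, \cite[Example 3.9]{BP}). So $\alpha = 0$, and then $z$ is accretive. Conversely, $[0, z, 0]$ is accretive whenever $z$ is.
\end{example}

\begin{example}\label{E_Hardy}
There is an approximately unital $L^p$-operator algebra $A$ with an element $a \in \fr_A$ such that $a^2 \notin \fr_A - \fr_A$.

We may assume that $p > 2$. Let $\Omega$ be a probability space partitioned into sets $S_1, S_2, \ldots$, where $S_k$ consists of two atoms of mass $2^{-k-1}$. Let $E$ be the expectation onto the constants, and let $J = \{ z \in B(L^p(\Omega)) \colon zE = Ez = 0 \}$. By Example \ref{E_AJ}, it suffices to find an accretive $x \in J$ whose square is not a difference of accretive elements of $J$.

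Let $h_k$ take the values $\pm 2^{k/2}$ on the two atoms of $S_k$ and vanish elsewhere. These functions have mean zero, are orthonormal in $L^2$, and satisfy $\|h_k\|_p \|h_k\|_q = 1$. Define an operator of Hardy type by
\[
yf = \sum_{l} \Big( \sum_{k \geq l} \ip{f}{h_k} \Big) h_l.
\]
For $2 < r < \infty$ and $\gamma = \frac12 - \frac1r$, H\"older's inequality gives
\[
\| 1_{S_l} \, yf \|_r \leq \sum_{k \geq l} 2^{-(k - l)\gamma} \| 1_{S_k} f \|_r.
\]
So $y$ is bounded on $L^r$ for all such $r$, and $y \in J$. For real $f \in L^p$, the numbers $t_k = \ip{f}{h_k}$ are absolutely summable, and
\begin{equation}\label{Eq_ypos}
\ip{yf}{f} = \tfrac12 \Big( \sum_k t_k \Big)^2 + \tfrac12 \sum_k t_k^2 \geq 0.
\end{equation}

We claim that $x = K(1 - E) + y$ is accretive for large $K$. By homogeneity and density it is enough to test on $f = 1 + u$ with $Eu = 0$. Since $xf$ has mean zero,
\[
\ip{xf}{j(f)} = \ip{Ku + yu}{\, j(1 + u) - 1}.
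\]
Let $r = \min(p, 3)$. There are $c, C > 0$ such that for all $z \in \C$,
\begin{gather*}
\Re \big( z (j(1 + z) - 1) \big) \geq c (|z|^2 + |z|^p), \\
\big| j(1 + z) - 1 - \tfrac{p}{2}(\bar{z} + \lambda z) \big| \leq C (|z|^{r-1} + |z|^{p-1}).
\end{gather*}
Near $0$, both follow from (\ref{Eq_dj}) and Taylor's formula. Away from $0$, the first follows from Lemma \ref{L_scalar} (3) and the second from the growth of $j$.

Write $u = u_1 + iu_2$ with $u_1, u_2$ real. By (\ref{Eq_ypos}),
\[
\Re \ip{yu}{\tfrac{p}{2}(\bar{u} + \lambda u)} = (p - 1)\ip{yu_1}{u_1} + \ip{yu_2}{u_2} \geq 0.
\]
Since $y$ is bounded on $L^r$ and on $L^p$, H\"older's inequality now gives
\[
\Re \ip{xf}{j(f)} \geq Kc \big( \|u\|_2^2 + \|u\|_p^p \big) - C' \big( \|u\|_r^r + \|u\|_p^p \big),
\]
with $C'$ independent of $K$ and $u$. As $|u|^r \leq |u|^2 + |u|^p$, the claim follows.

For $z \in J$ consider the real symmetric matrix $G(z)_{kl} = \Re ( \ip{zh_k}{h_l} + \ip{zh_l}{h_k} )$. If $z$ is accretive then $G(z)$ is positive semidefinite, by Lemma \ref{L_second} with $\xi = 1$. Its diagonal entries are at most $2\|z\|$, so all of its entries are bounded. Hence $G(z)$ has bounded entries whenever $z$ is a difference of accretive elements of $J$. However,
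\[
x^2 = K^2(1 - E) + 2Ky + y^2 \qquad \text{and} \qquad y^2 h_k = \sum_{l \leq k} (k - l + 1) h_l,
\]
so $G(x^2)_{k1} = 2K + k$ for $k > 1$. This is unbounded.
\end{example}

\section{Miscellaneous results on accretive operators}\label{S_misc}

\subsection{Support idempotents of thin operators}
The support idempotent of an accretive operator on $L^p$ need not even be contractive \cite[Example 3.2]{BP}. For a thin operator it is hermitian. The matrix $e_2$ shows that the angle $\theta_p$ itself cannot be allowed.

\begin{proposition}\label{P_kernel}
Let $x \in B(L^p(X))$ be thin. Then $\ker x$ is the range of a band projection $k$, with $kx = xk = 0$. Moreover $nx(1 + nx)^{-1} \to 1 - k$ weak*.
\end{proposition}

\begin{proof}
Let $W(x) \subseteq \Sigma(\theta)$ with $\theta < \theta_p$. Let $\xi \in \ker x$, put $S = \{ \xi \neq 0 \}$, and let $\beta$ be as in Lemma \ref{L_second}. By that lemma $\beta(g, g) = 0$ for real $g$, so the bilinear form $\beta$ is antisymmetric. The lemma then shows that both $\beta(h, \bar{h})$ and $-\beta(h, \bar{h}) = \beta(\bar{h}, h)$ lie in $\Sigma(\theta)$. So $\beta(h, \bar{h}) = 0$ for all $h$, and $\beta = 0$ by polarization. The functions $h\xi$ are dense in $L^p(S)$ and the functions $g\, j(\xi)$ are dense in $L^q(S)$. Hence $1_S x 1_S = 0$.

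Now let $f \in L^p(S)$ and $g \in L^p(X \setminus S)$. Testing accretivity on $f + t\zeta g$, with $t > 0$ and $|\zeta| = 1$, gives
\[
\Re \big( t\zeta \ip{xg}{j(f)} + t^{p-1} \bar{\zeta} \ip{xf}{j(g)} + t^p \ip{xg}{j(g)} \big) \geq 0.
\]
The exponents $1$ and $p - 1$ are distinct and less than $p$. Letting $t \to 0$ and varying $\zeta$ shows that the coefficient of the smaller one vanishes, and then that the other does. Thus $1_S x = x 1_S = 0$. Let $k$ be the supremum of the band projections $1_S$ obtained in this way. Then $kx = xk = 0$, and the range of $k$ is $\ker x$.

Finally, let $Q$ be a weak* cluster point of the contractions $(1 + nx)^{-1}$. Since $\|x(1 + nx)^{-1}\| \leq 2/n$, we have $xQ = 0$, so $Q = kQ$. Since $k(1 + nx)^{-1} = k$, we have $kQ = k$. So $(1 + nx)^{-1} \to k$ weak*.
\end{proof}

\subsection{Differences of real positive elements}
The failure in Example \ref{E_Hardy} disappears on taking closures.

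\begin{proposition}\label{P_closure}
For every approximately unital $L^p$-operator algebra $A$, the norm closure of $\fr_A - \fr_A$ is a complex subalgebra.
\end{proposition}

\begin{proof}
By (\ref{Eq_rF}), this closure is the closed real span of $\fF_A$. It is closed under products, since $ab = a + b - (1 - (1 - a)(1 - b))$. So it suffices to show that $ia \in \fr_A - \fr_A$ for $a \in \fF_A$.

Put $V(s, t) = |s|^p/p + |t|^q/q - \Re(st) \geq 0$. We need a shifted Young inequality, of the kind used in \cite{DE}: there is $C$ such that for all $s, s', t \in \C$,
\begin{equation}\label{Eq_Young}
|s - s'| \, |j(s) - t| \leq C \big( V(s', j(s)) + V(s, t) \big).
\end{equation}
For $s = 0$ this is Young's inequality. Otherwise we may take $s = 1$ by homogeneity. Let $\Phi_r(\tau) = \tau^2$ for $0 \leq \tau \leq 1$ and $\Phi_r(\tau) = \tau^r$ for $\tau \geq 1$. The function $s' \mapsto V(s', 1)$ vanishes only at $1$, has positive definite Hessian there, and grows like $|s'|^p/p$. So it dominates a multiple of $\Phi_p(|1 - s'|)$. Likewise $V(1, t)$ dominates a multiple of $\Phi_q(|1 - t|)$. Checking cases gives $\sigma\tau \leq \Phi_p(\sigma) + \Phi_q(\tau)$, and (\ref{Eq_Young}) follows.

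Represent $A^1$ unitally and isometrically on $L^p(X)$. Let $\|\xi\| = 1$, let $\varphi = \ip{\cdot\,\xi}{j(\xi)}$, and let $T$ be a contraction. Integrate (\ref{Eq_Young}) with $s = \xi$, $s' = T\xi$ and $t = T^* j(\xi)$ to get
\[
|\varphi((1 - T)^2)| \leq 2C \Re \varphi(1 - T).
\]
Now let $a_k = 1 - (1 - a)^{2^k} \in \fF_A$. Since $a_k^2 = 2a_k - a_{k+1}$, we have $a = \sum_{k \geq 0} 2^{-k-1} a_k^2$. So $|\varphi(a)| \leq 2C \Re \varphi(b)$, where $b = \sum_{k \geq 0} 2^{-k-1} a_k \in \fF_A$. Therefore $2Cb + ia$ and $2Cb$ both lie in $\fr_A$.
\end{proof}

\section{$M$-ideals}\label{S_M}

For an operator algebra on a Hilbert space, Blecher and Read showed that $\fr_A - \fr_A$ is the largest approximately unital subalgebra of $A$ (see \cite{BRII, BRord}). By Example \ref{E_Hardy} this fails on $L^p$. The correct analog uses thin elements.

We need the Alfsen--Effros intersection property (\cite{AE}, \cite[Theorem I.2.2]{HWW}): if finitely many closed balls each meet an $M$-ideal, and their intersection has nonempty interior, then their intersection meets the $M$-ideal.

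\begin{theorem}\label{T_M}
Let $A$ be any closed subalgebra of a unital $L^p$-operator algebra $B$, and let $\ft_A$ be the set of elements of $A$ which are thin in $B$. Put $D = \ft_A - \ft_A$. Then:
\begin{enumerate}
\item $D$ is a closed subalgebra with a cai, and $DAD \subseteq D$.
\item $D$ is the largest closed subalgebra $C \subseteq A$ which is an $M$-ideal in $C + \C 1$.
\end{enumerate}
In particular, $A$ is an $M$-ideal in $A + \C 1$ if and only if $\ft_A$ generates $A$ as a Banach algebra.
\end{theorem}

\begin{proof}
We first claim that if a closed subalgebra $C \subseteq A$ is an $M$-ideal in $C + \C 1$, then $C \subseteq \ft_A - \ft_A$. Choose $\alpha \in (\pi/2 - \theta_p, \, \pi/2)$ and put $\zeta = \exp(i\alpha)$. If $\|\zeta 1 - b\| \leq 1$ and $\|\bar{\zeta} 1 - b\| \leq 1$, then $\bar{\zeta} b$ and $\zeta b$ are accretive. So $W(b) \subseteq \Sigma(\pi/2 - \alpha)$, and $b$ is thin.

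Let $a \in C$ with $\|a\| < 1 - \sin\alpha$. Consider the closed balls of radius $1$ in $C + \C 1$ with centers $\zeta 1$, $\bar{\zeta} 1$, $\zeta 1 - a$ and $\bar{\zeta} 1 - a$. Each contains $0$ or $-a$, and $(\cos\alpha) 1$ is interior to all four. So they have a common point $b \in C$. Then $b$ and $a + b$ are thin, and the claim follows by scaling.

By (F1), regard $B^{**}$ as acting on $L^p(X)$. For $x \in \ft_A$ let $s(x)$ be the band projection $1 - k$ of Proposition \ref{P_kernel}. Let $d$ be the supremum of all the $s(x)$, and set
\[
D_0 = \{ a \in A \colon dad = a \}.
\]
This is a closed subalgebra containing $\ft_A$, and $D_0 A D_0 \subseteq D_0$. For $x \in \ft_A$, the element $nx(1 + nx)^{-1}$ lies in the closed algebra generated by $x$. So $s(x) \in D_0^{\perp\perp}$. Finite suprema of the $s(x)$ are polynomials in them without constant term, and converge weak* to $d$. Hence $d \in D_0^{\perp\perp}$, and $d$ is the identity of that algebra.

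Thus $d$ is a central hermitian idempotent in $(D_0 + \C 1)^{**}$, and $d (D_0 + \C 1)^{**} = D_0^{\perp\perp}$. By (F4), $D_0$ is an $M$-ideal in $D_0 + \C 1$ and has a cai. The claim gives $D_0 \subseteq \ft_A - \ft_A \subseteq D_0$. So $D = D_0$, and all the assertions follow.
\end{proof}

It is shown in \cite[Proposition 6.7]{BP} that an algebra with a hermitian cai is scaled. Squares of hermitian elements are thin, so the following is stronger.

\begin{corollary}\label{C_thin}
An approximately unital $L^p$-operator algebra $A$ is $M$-approximately unital if and only if $\ft_A A$ has dense span in $A$. This holds if $A$ has an approximate identity, bounded or not, consisting of thin elements.
\end{corollary}

\begin{proof}
Take $B = A^1$ above. If $A$ is $M$-approximately unital then $A = \ft_A - \ft_A$, so $\ft_A A$ has dense span. Conversely, if $\ft_A A$ has dense span then $da = a$ for all $a \in A$. So $d = de = e$, and $D = A$.
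\end{proof}

Example \ref{E_basic} shows that both results become false if numerical ranges are only required to lie in $\Sigma(\theta_p)$.

\section{Scaled algebras and the scaling constant}\label{S_scaled}

From now on $A$ is a nonunital approximately unital $L^p$-operator algebra with support idempotent $e$. (Unital algebras are scaled, have $\kappa(A) = 1$, and are covered by \cite{BP}.) We regard $(A^1)^{**}$ as acting on $L^p(X)$ as in (F1). By (F6), for $1 \leq K < \infty$,
\begin{equation}\label{Eq_orderunit}
\kappa(A) \leq K \quad \Longleftrightarrow \quad Ke + x \in \tr_A \ \text{ for all } x \in \Ball(A^{**}).
\end{equation}

\begin{lemma}\label{L_structure}
Suppose that $\tr_A$ generates $A^{**}$ as a weak* closed algebra. Then $e$ is bicontractive. If $p > 2$, then every element of $A^{**}$ is triangular.
\end{lemma}

\begin{proof}
We use the minimal norm argument of Alaoglu and Birkhoff \cite{AB}. The set $\mathcal{S} = 1 - \tF_A$ is a weak* compact convex semigroup of contractions. Let $\xi \in L^p(X)$. The weakly compact convex set $\mathcal{S}\xi$ has a unique element $\eta$ of least norm, by strict convexity. By uniqueness, $T\eta = \eta$ for all $T \in \mathcal{S}$.

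So the weak* closed subalgebra $\{ x \in A^{**} \colon x\eta = 0 \}$ contains $\tF_A$, and hence contains $\tr_A$ by (\ref{Eq_rF}). It is therefore all of $A^{**}$, and $e\eta = 0$. Since $\eta = \xi - x\xi$ for some $x \in A^{**}$, we get $\eta = (1 - e)\eta = (1 - e)\xi$. Thus $\|(1 - e)\xi\| \leq \|\xi\|$.

If $p > 2$, the weak* closed algebra of triangular operators contains $\tr_A$ by Lemma \ref{L_local}. So it contains $A^{**}$.
\end{proof}

\begin{theorem}\label{T_tri}
The constant $\kappa(A)$ is equal to $1$, $\kappa_p$, or $\infty$. Moreover:
\begin{enumerate}
\item $\kappa(A) < \kappa_p$ if and only if $\kappa(A) = 1$, and if and only if $A$ is $M$-approximately unital.
\item $\kappa(A) < \infty$ if and only if $\tr_A$ generates $A^{**}$ as a weak* closed algebra. This holds if $\fr_A$ generates $A$ as a Banach algebra.
\item Suppose that $\kappa(A) < \infty$. Then $\kappa(A) = \kappa_p$ if and only if $A$ has a (nonzero) character $\chi$ for which the map
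\[
A^1 \to M_2^p, \qquad a + \mu 1 \mapsto \chi(a) e_2 + \mu 1,
\]
is contractive.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). Suppose $A$ is $M$-approximately unital, hence scaled. Each state $\psi$ of $A$ has $\psi(e) = 1$ by \cite[Corollary 4.25]{BP}, so $\kappa(A) = 1$. Now suppose that $\kappa(A) = K < \kappa_p$. Taking $x = \zeta e$ with $|\zeta| = 1$ in (\ref{Eq_orderunit}) gives $|z| \leq K \Re z$ for all $z \in W(e)$. So $e$ is thin. The band projection $k$ of Proposition \ref{P_kernel} has range $\ker e$ and satisfies $ke = 0$, so $k = 1 - e$. Thus $e$ is hermitian, and (F5) applies.

We prove (2) together with the first assertion. If $\kappa(A) < \infty$ then $A^{**} = \tr_A - \tr_A$ by (\ref{Eq_orderunit}). Conversely, suppose that $\tr_A$ generates $A^{**}$, as it plainly does if $\fr_A$ generates $A$. In view of (1), it remains to show that $\kappa(A) \leq \kappa_p$. We may assume $p > 2$, and use Lemmas \ref{L_structure} and \ref{L_form}.

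Let $x \in \Ball(A^{**})$ and $\xi = (w, u, v, c)$. Abbreviate $m = m(x)$, $x_1 = x_1(u, v)$ and $\omega = \omega(c, v)$. Applying the contraction $x$ to $(0, u, v, 0)$ gives
\[
\|x_1\|^p \leq \|u\|^p + \int_Y (1 - |m|^p)|v|^p.
\]
We have $1 - |m|^p \leq p(1 - |m|)$, and $|v|^p \leq |v\omega|$ by Lemma \ref{L_scalar} (3). So Young's inequality gives
\[
\Big| \int_{X_1} x_1 \, j(u) \Big| \leq \frac{\|x_1\|^p}{p} + \frac{\|u\|^p}{q} \leq \|u\|^p + \int_Y (1 - |m|) \, |v\omega|.
\]
The other term of (\ref{Eq_pair}) has modulus at most $\int_Y |m| \, |v\omega|$. Since $v\omega$ takes its values in $\Sigma(\theta_p)$, we conclude that
\[
|\ip{x\xi}{j(\xi)}| \leq \|u\|^p + \int_Y |v\omega| \leq \kappa_p \Re \Big( \|u\|^p + \int_Y v\omega \Big) = \kappa_p \Re \ip{e\xi}{j(\xi)}.
\]
So $\kappa_p e + x$ is accretive, and $\kappa(A) \leq \kappa_p$ by (\ref{Eq_orderunit}).

We prove (3), again with $p > 2$. If $\chi$ exists, then the weak* continuous extension of the displayed map sends $e$ to $e_2$. So $e$ is not hermitian, and $\kappa(A) \neq 1$. Conversely, if $\kappa(A) = \kappa_p$ then $e$ is not hermitian, so $L^p(Y) \neq 0$. Since $m(e) = 1$ and $A$ is weak* dense in $A^{**}$, the homomorphism $m$ is nonzero on $A$. Choose a character $\tau$ of $L^\infty(Y)$ such that $\chi = \tau \circ m|_A$ is nonzero. For $a \in A$, the number $\chi(a)$ lies in the essential range of $m(a)$. So (\ref{Eq_fibre}) gives the required contractivity.
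\end{proof}

All three values occur. The compact operators on $l^p$ are scaled \cite[Corollary 6.6]{BP}. The algebra of Example \ref{E_basic} has scaling constant $\kappa_p$. The compact operators on $L^p([0, 1])$ are not bi-approximately unital \cite[Proposition 3.10]{BP}, so their scaling constant is $\infty$ by Lemma \ref{L_structure}.

\begin{corollary}\label{C_nochar}
\begin{enumerate}
\item If $A$ has no characters, then $A$ is $M$-approximately unital if and only if $\fr_A$ generates $A$ as a Banach algebra.
\item Let $A$ act isometrically and nondegenerately on $L^p(Z)$, and let $M_2(A)$ act on $L^p(Z) \oplus^p L^p(Z)$. Then $A$ is $M$-approximately unital if and only if $M_2(A)$ is generated as a Banach algebra by its real positive elements.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), necessity follows from Theorem \ref{T_M} and sufficiency from Theorem \ref{T_tri}.

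The algebra $M_2(A)$ is generated by its off-diagonal corners, whose elements have square zero. So it has no characters. By (1) and (F5), it remains to see that $A$ is scaled if and only if $M_2(A)$ is. If $A$ is scaled, apply Corollary \ref{C_thin} to $M_2(A)$, using the thin elements $x \oplus x$ for $x \in \ft_A$. Conversely, the diagonal copy of $A$ contains a cai for $M_2(A)$, and such a subalgebra of a scaled algebra is scaled \cite[Proposition 6.8]{BP}.
\end{proof}

\section{Kaplansky density}\label{S_Kap}

Goldstine's theorem approximates elements of $\tF_A$ by elements $a \in A$ with $\|1 - a\| \leq 1 + \ep$. The difficulty is to remove the $\ep$, and Example \ref{E_disk} shows that this cannot always be done. In \cite[Theorem 5.2]{BOZ} it is done using the $M$-ideal property. The next lemma takes the place of that property.

\begin{lemma}\label{L_stable}
For every $\delta \in (0, 1)$ there is $\ep \in (0, 1)$, depending only on $\delta$ and $p$, with the following property. If $\kappa(A) < \infty$, $x \in A^{**}$, and $\|1 - x\| \leq 1 + \ep$, then
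\[
(1 - \delta)x + \delta e \in \tF_A.
\]
In particular, $\dist(x, \tF_A) \leq 2\delta$.
\end{lemma}

\begin{proof}
We may assume that $p > 2$. For $\ep \geq 0$ let
\[
L_\ep = \big\{ z \in \C \colon N(c, zv) \leq (1 + \ep)^p N(c, v) \text{ for all } c, v \in \C \big\}.
\]
These compact convex sets decrease to $L_0$ as $\ep \to 0$. By Lemma \ref{L_scalar} (4), $0$ is an interior point of $L_0$, so $rL_0$ is a neighborhood of $L_0$ for each $r > 1$. Define $R$ by $\frac{\delta}{2} R^{p-2} = 1$, and choose $\ep \in (0, 1)$ so small that
\begin{equation}\label{Eq_eps}
(1 - \delta) L_\ep \subseteq \big( 1 - \tfrac{\delta}{2} \big) L_0 \qquad \text{and} \qquad (1 - \delta)(1 + \ep)^p + \delta \big( 1 - (1 + R)^{-p} \big) \leq 1.
\end{equation}

We must show that $T = (1 - \delta)(1 - x) + \delta(1 - e)$ is a contraction. By Theorem \ref{T_tri} (2) and Lemma \ref{L_structure}, $x$ is triangular. By (\ref{Eq_fibre}), $1 - m(x)$ takes its values in $L_\ep$ a.e. Put $n = (1 - \delta)(1 - m(x))$. For $\xi = (w, u, v, c)$ we have
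\begin{equation}\label{Eq_defect}
\|T\xi\|^p - \|\xi\|^p = \big\| (1 - \delta)(u - x_1(u, v)) \big\|^p - \|u\|^p + \int_Y \big( N(c, nv) - N(c, v) \big).
\end{equation}
The first condition in (\ref{Eq_eps}), convexity of $N(c, \cdot)$, and Lemma \ref{L_scalar} (1) give
\[
N(c, nv) - N(c, v) \leq -\tfrac{\delta}{2} \big( N(c, v) - |c|^p \big) \leq -\tfrac{\delta}{2} |c|^{p-2} |v|^2.
\]
On the set where $|c| > R|v|$, this is at most $-|v|^p \leq N(0, nv) - N(0, v)$. So (\ref{Eq_defect}) does not decrease if we replace $c$ by $0$ on that set and $w$ by $0$.

In showing that (\ref{Eq_defect}) is nonpositive we may therefore assume that $w = 0$ and $|c| \leq R|v|$. Then $\|\xi\| \leq (1 + R)\|e\xi\|$. By Lemma \ref{L_scalar} (1),
\[
\|(1 - e)\xi\|^p \leq \|\xi\|^p - \|e\xi\|^p \leq \big( 1 - (1 + R)^{-p} \big) \|\xi\|^p.
\]
Convexity and the second condition in (\ref{Eq_eps}) now give
\[
\|T\xi\|^p \leq (1 - \delta)\|(1 - x)\xi\|^p + \delta\|(1 - e)\xi\|^p \leq \|\xi\|^p.
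\]
The last assertion holds because $\|e - x\| = \|e(1 - x)\| \leq 2$.
\end{proof}

We pass from $\tF_A$ to $\fF_A$ by an iteration familiar from $M$-ideal theory (cf.\ \cite[Section II.1]{HWW}).

\begin{lemma}\label{L_dist}
If $\kappa(A) < \infty$ then $\dist(a, \fF_A) = \dist(a, \tF_A)$ for all $a \in A$.
\end{lemma}

\begin{proof}
Suppose that $\dist(a, \tF_A) < r$, and let $\eta > 0$. By Goldstine's theorem, the weak* closure of $C = a + r\Ball(A)$ meets $\tF_A$. Lemma \ref{L_sep}, applied to $1 - C$, gives $\inf_{b \in C} \|1 - b\| \leq 1$. So by Lemma \ref{L_stable} there is $a_1 \in A$ with $\|a_1 - a\| \leq r$ and $\dist(a_1, \tF_A) < \eta/2$.

Repeating this step gives $a_2, a_3, \ldots \in A$ with $\|a_{k+1} - a_k\| \leq 2^{-k}\eta$ and $\dist(a_{k+1}, \tF_A) < 2^{-k-1}\eta$. The limit of this sequence lies in $A \cap \tF_A = \fF_A$, and is within $r + \eta$ of $a$. The reverse inequality is trivial.
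\end{proof}

\begin{theorem}\label{T_Kap}
The following are equivalent:
\begin{enumerate}
\item $\fr_A$ generates $A$ as a Banach algebra.
\item $\kappa(A) < \infty$.
\item $A = \fr_A - \fr_A$.
\end{enumerate}
When these hold, so do the following:
\begin{enumerate}
\item[(a)] $\fF_A$ is weak* dense in $\tF_A$.
\item[(b)] $\fr_A$ is weak* dense in $\tr_A$, and $\fr_A \cap \Ball(A)$ is weak* dense in $\tr_A \cap \Ball(A^{**})$.
\item[(c)] $A$ has a cai $(a_t)$ with $\|1 - 2a_t\| \leq 1$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{T_tri}. We assume (2) and prove everything else.

Suppose (a) fails. Then there are $x \in \tF_A$, a functional $\psi \in A^*$ of norm one, and $\gamma > 0$, such that $\Re \psi(x) > M + \gamma$, where $M = \sup \Re \psi(\fF_A)$. The element $x$ is in the weak* closure of the convex set
\[
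C = \{ a \in A \colon \Re \psi(a) > M + \gamma \}.
\]
By Lemma \ref{L_sep}, $\inf_{a \in C} \|1 - a\| \leq 1$. Lemmas \ref{L_stable} and \ref{L_dist} then give $a \in C$ with $\dist(a, \fF_A) < \gamma$. This contradicts the definition of $C$.

The first part of (b) follows from (a) and (\ref{Eq_rF}). For the second, it suffices to approximate $x \in \tr_A$ with $\|x\| < 1$. If $O$ is a convex weak* neighborhood of $x$, then Lemma \ref{L_sep} shows that $\fr_A \cap O$ meets $\Ball(A)$.

For (c), $e$ is bicontractive by Lemma \ref{L_structure}, so $2e \in \tF_A$ by (F3). By (a), some net in the convex set $\frac12 \fF_A \subseteq \Ball(A)$ converges weak* to $e$. This net is a weak approximate identity. By Mazur's theorem, suitable convex combinations of it form an approximate identity (see \cite[Lemma 2.1]{BOZ}).

Finally we prove (3). Let $\ep$ correspond to $\delta = \frac12$ in Lemma \ref{L_stable}, and put $s = \ep/2$. Applying that lemma to $e + y$ with $\|y\| \leq \ep$ shows that $e + s\Ball(A^{**}) \subseteq \tF_A$. By (a), the weak* closure of the convex set $G = \fF_A - \fF_A$ contains $s\Ball(A^{**})$. So the norm closure of $G$ contains $s\Ball(A)$. By successive approximation, each $a \in A$ with $\|a\| \leq s/2$ can be written as $\sum_{k \geq 1} 2^{-k} g_k$ with $g_k \in G$. Since $\fF_A$ is closed, bounded and convex, it follows that $a \in G \subseteq \fr_A - \fr_A$.
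\end{proof}

By Example \ref{E_disk} (2), a real positive cai alone does not give (b). It does allow us to compute the weak* closure of $\fr_A$.

\begin{corollary}\label{C_rpcai}
Suppose that $A$ has a real positive cai. Then $D = \fr_A - \fr_A$ is a closed subalgebra, and the weak* closure of $\fr_A$ is $\tr_A \cap D^{\perp\perp}$.
\end{corollary}

\begin{proof}
Let $D_0$ be the closed subalgebra generated by $\fr_A$. It contains a cai for $A$. So $D_0^1 \subseteq A^1$ isometrically \cite[Proposition 2.21]{BP}, and $\fr_{D_0} = \fr_A$. Apply Theorem \ref{T_Kap} to $D_0$.
\end{proof}

\begin{remark}
In view of Proposition \ref{P_closure}, one might hope that this formula holds for all $A$, with $D$ the closure of $\fr_A - \fr_A$. It does not. For $n \geq 2$ let $E_n$ be the expectation on a probability space with two atoms, of masses $1/n$ and $1 - 1/n$. Let $J$ consist of the operators $\bigoplus_n \gamma_n (1 - E_n)$ with $(\gamma_n)$ convergent, and let $A = A(J)$ as in Example \ref{E_AJ}. Each $1 - E_n$ is accretive, so $[0, z, 0] \in D$ for all $z \in J$.

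Let $\psi([\alpha, z, \beta]) = \lim_n \gamma_n$, where $(\gamma_n)$ is the sequence defining $z$. Lemma \ref{L_second}, applied to each block with $\xi = 1$, gives $\psi(\fr_A) \subseteq \Sigma(\pi/2 - \theta_p)$. On the other hand, when transferred isometrically to $l^p_2$, the operators $E_n$ converge in norm to a band projection. So if $z_k \in J$ is given by $\gamma = i 1_{[k, \infty)}$, then $[0, z_k, 0] + \ep_k 1$ is accretive for some $\ep_k \to 0$. Any weak* cluster point $x$ of $([0, z_k, 0])$ therefore lies in $\tr_A \cap D^{\perp\perp}$. Since $\psi(x) = i$, it is not in the weak* closure of $\fr_A$.
\end{remark}

Two questions are left open by these results.
\begin{enumerate}
\item Is there an intrinsic description of the weak* closure of $\fr_A$ when $A$ has no real positive cai?
\item Which values does $\kappa(A)$ take for algebras acting on quotients of subspaces of $L^p$ spaces?
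\end{enumerate}

\section{Index}

Band projection: Subsection \ref{SS_facts};
bi-approximately unital: \ref{D_sets};
$e_2$, $N$, $\omega$: Subsection \ref{SS_idem};
$\fF_A$, $\tF_A$, $\fr_A$, $\tr_A$: \ref{D_sets};
$\kappa_p$, $\lambda$, $\Sigma(\theta)$, $\theta_p$: \ref{N_const};
scaling constant $\kappa(A)$: \ref{D_kappa};
support idempotent: \ref{D_sets};
$\ft_A$: \ref{T_M};
thin: \ref{N_const};
triangular: \ref{D_tri}.

\end{document}
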